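\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Si}{\Sigma}
\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Volume of spacelike submanifolds with mean-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Spacelike submanifolds of dimension $p$ in the pseudo-Euclidean space $\R^{p,q}$ arise as reductions of exceptional geometry. A spacelike 3-fold in $\R^{3,3}$ defines a closed $G_2$ structure invariant under a 4-torus, and Baraglia showed that this structure is torsion-free exactly when the 3-fold is \emph{maximal}, that is, stationary for the volume \cite{Bar}. Spacelike 3-folds in $\R^{3,19}$ play the same role in the adiabatic limit of coassociative K3 fibrations \cite{DonA}.

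Let $\Xi$ be a compact spacelike $p$-fold in $\R^{p,q}$, and suppose that the mean curvature vector $H$ of its boundary $\Si$ is spacelike and points outwards. In his study of $G_2$ manifolds with boundary, Donaldson observed that if $\Xi$ is maximal then
\begin{equation}\label{don}
\Vol(\Xi)\le\frac{p-1}{p}\,\frac{\Vol(\Si)}{\min_\Si|H|}.
\end{equation}
The reason is that a maximal submanifold has non-negative Ricci curvature, so the comparison theorem of Heintze and Karcher \cite{HK} applies. The right-hand side depends only on $\Si$, and Donaldson asked whether (\ref{don}) holds for \emph{every} spacelike $\Xi$ with this boundary \cite[\S3.3, (16)]{DonR}. Such a filling satisfies no equation, and its Ricci curvature can be arbitrarily negative.

This paper answers the question affirmatively in every signature. We prove the stronger inequality
\begin{equation}\label{main}
\Vol(\Xi)\le\frac{p-1}{p}\int_\Si\frac1{|H|},
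\end{equation}
with equality only for a round ball in a spacelike $p$-plane (Theorems~\ref{thm1} and~\ref{thm2}). The submanifold need only be immersed, and it may contain timelike separated points. Donaldson also raised the corresponding question for arbitrary closed $G_2$ structures, which we do not treat.

For $q=0$, (\ref{main}) is due to Ros \cite{Ros}. For $q>0$, it follows from his theorem whenever $\Si$ is known to bound a maximal submanifold of volume at least $\Vol(\Xi)$. The relevant Plateau problem was solved by Bartnik and Simon for graphs with $q=1$ \cite{BS}, and by Li in higher codimension under the assumption that $\Si$ is acausal \cite{Li}. Tsai and Wang obtained a volume bound of a different kind, which involves the slope and the mean curvature of $\Xi$ itself \cite{TW}.

Our proof does not use the Plateau problem. It adapts the argument by which Montiel and Ros cover a Euclidean domain with the normal segments of its boundary \cite{MR}. Here the normal segments leave $\Xi$, and the squared distance takes both signs. We overcome the second difficulty in \S1, by showing that a suitable component of a sublevel set of the squared distance is star-shaped under all spacelike projections at once. In \S2 we choose a different projection at each boundary point, dictated by $H$, and use it to lift a normal segment to $\Xi$. The case of equality and the application to $G_2$ structures occupy \S3.

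The same construction gives a sharp inequality in the pseudo-hyperbolic space $\Hy^{p,q}$, which we derive in \S4. In the final section we prove the Alexandrov theorem that accompanies (\ref{main}): if $H$ is parallel then $\Si$ is a round sphere (Theorem~\ref{thm4}). Results of this type for $q=1$ were obtained by Wang, Wang and Zhang \cite{WWZ} and by Hijazi, Montiel and Raulot \cite{HMR}. Our argument extends the spinorial method of Hijazi, Montiel and Zhang \cite{HMZ} to arbitrary signature.

\section{The first contact}

Let $V=\R^{p,q}$ carry a scalar product with $p\ge2$ positive and $q\ge0$ negative directions, and put $n=p-1$. We write $|v|=\ip vv^{1/2}$ if $\ip vv\ge0$, and $\|v\|=(-\ip vv)^{1/2}$ if $\ip vv\le0$.

A \emph{positive plane} is a $p$-dimensional positive definite subspace $P\subset V$. Its orthogonal complement is negative definite, and the orthogonal projection $\pi_P\colon V\to P$ satisfies
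\[|\pi_Pe|^2=\ip ee+\|e-\pi_Pe\|^2.\]
If $T$ is another positive plane, $\pi_P|_T$ is therefore an isomorphism that does not decrease lengths. Its Jacobian satisfies
\begin{equation}\label{proj}
\mathrm{Jac}(\pi_P|_T)\ge1,\quad\text{with equality only if }T=P.
\end{equation}

Throughout, $\Xi$ is a compact connected $p$-manifold with boundary $\Si$, and $X\colon\Xi\to V$ is a smooth \emph{spacelike} immersion. This means that the tangent spaces, which we regard as subspaces of $V$, are positive planes. All volumes refer to the induced metric. We extend $X$ to a spacelike immersion of a slightly larger open manifold $\Xi'$. Each map $\pi_PX\colon\Xi'\to P$ is a local diffeomorphism, so $\Si$ is not empty.

Let $\nu$ be the outward unit conormal of $\Si$ in $\Xi$. The normal space $N_y$ of $\Si$ in $V$ has signature $(1,q)$, and
\[C_y=\{v\in N_y:\ \ip vv>0,\ \ip v\nu>0\}\]
is a convex cone, any two elements of which have positive scalar product. The shape operators $A_v$ and the mean curvature vector $H$ of $\Si$ are defined by
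\[A_ve=(\pd_ev)^\top,\qquad\ip Hv=\tr A_v,\]
where $v$ is a normal field and $\top$ denotes the component tangent to $\Si$. With these signs, a round sphere of radius $R$ has $H=n\nu/R$. We call $\Si$ \emph{mean-convex} if $H_y\in C_y$ for all $y\in\Si$.

By a \emph{$P$-segment} we mean a path $\gamma\colon[0,1]\to\Xi$ for which $\pi_PX\gamma$ is affine. It is smooth, and is determined by its projection and one endpoint. For $x\in\Xi$, set
\[f_x(z)=\ip{X(z)-X(x)}{X(z)-X(x)},\qquad z\in\Xi'.\]

\begin{lemma}\label{mono}
The function $f_x$ has no critical point at which it is positive. It is strictly increasing along any non-constant $P$-segment starting at $x$.
\end{lemma}

\begin{proof}
At a critical point $z$, the vector $X(z)-X(x)$ is orthogonal to a positive plane, so $f_x(z)\le0$.

Along a $P$-segment, write $X\gamma(s)-X(x)=sa+b(s)$ with $0\ne a\in P$ and $b(s)\in P^\perp$. The velocity is spacelike, so $\|b'\|<|a|$ and $\|b(s)\|\le s|a|$. For $s>0$ this gives
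\[\tfrac12(f_x\gamma)'(s)\ge s|a|^2-\|b\|\,\|b'\|>0.\qedhere\]
\end{proof}

The minimum of $f_x$ on $\Si$ may well be negative, and is then of no use to us. The next result selects a substitute for the nearest boundary point.

\begin{prop}\label{contact}
For each interior point $x$ of $\Xi$ there exists $y\in\Si$ such that, with $v=X(y)-X(x)$,
\begin{enumerate}
\item[(i)] $v\in C_y$ and $I-A_v\ge0$;
\item[(ii)] for every positive plane $P$, there is a $P$-segment from $x$ to $y$ that meets $\Si$ only at its endpoint.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=f_x$, and for $\rho>0$ let $D_\rho$ be the component of $\{z\in\Xi:f(z)<\rho\}$ containing $x$. Since $x$ is a non-degenerate local minimum of $f$, the set $D_\rho$ misses $\Si$ for small $\rho$. For large $\rho$ it equals $\Xi$. Let $\rho_0$ be the supremum of those $\rho$ for which $D_\rho$ misses $\Si$.

The set $D=D_{\rho_0}$ is the union of the $D_\rho$ with $\rho<\rho_0$, so it too misses $\Si$. It is thus open in $\Xi'$, and is a component of $\{z\in\Xi':f(z)<\rho_0\}$. By Lemma~\ref{mono}, $\rho_0$ is a regular value. Hence $\ol D$ is a compact domain with smooth boundary, and $D$ coincides with $\{f<\rho_0\}$ near each point of this boundary. If $\ol D$ missed $\Si$, so would $D_\rho$ for $\rho$ slightly larger than $\rho_0$. We may therefore choose $y\in\ol D\cap\Si$.

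Near $y$, the set $\{f<\rho_0\}$ lies in the interior of $\Xi$. It follows that $f|_\Si$ has a local minimum at $y$, and that the non-zero gradient of $f$ at $y$ is a positive multiple of $\nu$. Thus $v\in N_y$ and $\ip v\nu>0$, while $\ip vv=\rho_0>0$. The Hessian of $f|_\Si$ at $y$ is $2(I-A_v)$, and (i) follows.

Now fix $P$, and let $E$ be the set of endpoints of $P$-segments in $\ol D$ starting at $x$. The speed of such a segment is at most that of its projection, so $E$ is closed by the Arzel\`a--Ascoli theorem. By Lemma~\ref{mono}, each of these segments lies in $D$, except possibly for its endpoint. If it lies entirely in the open set $D$, then all nearby segments in $P$ with the same origin also lift to $D$. So $E\cap D$ is open and closed in $D$, and contains $x$. We conclude that $E=\ol D$, which proves (ii).
\end{proof}

Observe that $y$ was chosen before $P$. We are therefore free to let $P$ depend on $y$.

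\section{A normal map}

From now on, $\Si$ is assumed to be mean-convex. Set
\[h=\frac H{|H|},\qquad R=\frac n{|H|},\qquad P_y=T_y\Si\oplus\R h_y,\]
so that $P_y$ is a positive plane. Let $Z_y$ be the vector field on $\Xi'$ determined by
\[\pi_{P_y}(Z_y)=-h_y.\]
It depends smoothly on the parameter $y\in\Si$. At the point $y$ itself it equals $-\nu/\ip\nu h$, and so points strictly into $\Xi$.

Let $t\mapsto\Phi(y,t)$ be the integral curve of $Z_y$ starting at $y$. Denote by $U$ the set of $(y,t)\in\Si\times(0,\infty)$ for which this curve is defined and lies in the interior of $\Xi$ on all of $(0,t]$. Then $U$ is open, it contains $\Si\times(0,\varepsilon)$ for some $\varepsilon>0$, and $\Phi\colon U\to\Xi$ is smooth. By construction,
\begin{equation}\label{v}
v(y,t):=X(y)-X\Phi(y,t)=t\,h_y+w(y,t),\qquad w(y,t)\in P_y^\perp.
\end{equation}
In particular $v(y,t)\in N_y$. Writing a dot for $\pd/\pd t$, we see that $\dot v=h+\dot w$ is a non-zero vector tangent to $\Xi$. Hence
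\begin{equation}\label{speed}
0<\ip{\dot v}{\dot v}=1-\|\dot w\|^2\le1.
\end{equation}
Define
\[K=\{(y,t)\in U:\ I-A_{v(y,t)}\ge0\},\]
a relatively closed subset of $U$.

\begin{lemma}\label{onto}
$\Phi(K)$ is the whole interior of $\Xi$.
\end{lemma}

\begin{proof}
Given an interior point $x$, take $y$ and $v$ from Proposition~\ref{contact}. Both $v$ and $h_y$ lie in $C_y$, so $\pi_{P_y}v=th_y$ with $t>0$. Apply (ii) with $P=P_y$. The resulting segment, reversed and parametrized by $[0,t]$, is an integral curve of $Z_y$. Thus $(y,t)\in U$ and $\Phi(y,t)=x$, and (i) says that $(y,t)\in K$.
\end{proof}

\begin{lemma}\label{jac}
The Jacobian $J$ of $\Phi$, relative to the product metric on $U$, satisfies
\[J\le|\dot v|\,\bigl|\det(I-A_v)\bigr|.\]
If equality holds and $J\ne0$, then $T_{\Phi(y,t)}\Xi=T_y\Si\oplus\R\dot v$.
\end{lemma}

\begin{proof}
Since $\dot v\in N_y$, (\ref{speed}) shows that $Q=T_y\Si\oplus\R\dot v$ is a positive plane, the sum being orthogonal. By (\ref{v}), the linear map $\pi_Q\circ d(X\Phi)$ acts by
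\[\pd/\pd t\mapsto-\dot v,\qquad e\mapsto(I-A_v)e\pmod{\dot v},\quad e\in T_y\Si.\]
Its Jacobian is therefore $|\dot v|\,|\det(I-A_v)|$. This number is also the product of $J$ with the Jacobian of $\pi_Q$ on $T_{\Phi(y,t)}\Xi$, and both assertions follow from (\ref{proj}).
\end{proof}

We have no control over the vector $w$ in (\ref{v}). However, our choice of $P_y$ makes $w$ orthogonal to $H$, so it disappears from the trace:
\[\tr(I-A_v)=n-\ip Hv=n\,(1-t/R).\]
The inequality of arithmetic and geometric means now shows that, on $K$,
\begin{equation}\label{amgm}
t\le R(y)\qquad\text{and}\qquad0\le\det(I-A_v)\le(1-t/R)^n.
\end{equation}
This is all we need.

\begin{thm}\label{thm1}
Let $\Xi$ be a compact connected $p$-manifold with a spacelike immersion in $\R^{p,q}$, where $p\ge2$. If its boundary $\Si$ is mean-convex, then
\[\Vol(\Xi)\le\frac{p-1}p\int_\Si\frac1{|H|}.\]
In particular, \textup{(\ref{don})} holds.
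\end{thm}

\begin{proof}
By Lemma~\ref{onto} and the area formula, followed by Lemma~\ref{jac}, (\ref{amgm}) and (\ref{speed}),
\begin{equation}\label{chain}
\Vol(\Xi)\le\int_KJ\le\int_K|\dot v|\Bigl(1-\frac tR\Bigr)^n
\le\int_\Si\int_0^R\Bigl(1-\frac tR\Bigr)^ndt=\frac1p\int_\Si R.
\end{equation}
Since $R=(p-1)/|H|$, this is the stated inequality.
\end{proof}

The curve $\Phi(y,\cdot)$ has speed at most 1, and $t\le R$ on $K$. So a second estimate that \cite[\S3.3]{DonR} derives from non-negative Ricci curvature also holds for all spacelike fillings.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm1}, every point of $\Xi$ lies within intrinsic distance $(p-1)/\min|H|$ of $\Si$.
\end{cor}

\begin{ex}
Mean-convexity does not force $\Si$ to be acausal. The helicoid
\[(r\cos\theta,\ r\sin\theta,\ z;\ \theta/2),\qquad r>\tfrac12,\]
is a spacelike hypersurface of $\R^{3,1}$. Let $\Xi$ be a tube of radius $\varepsilon$ in it, with smoothly rounded ends, about the arc $r=1$, $z=0$, $0\le\theta\le4\pi$. The component of $H$ along $\nu$ is at least a positive multiple of $1/\varepsilon$, and its timelike component is bounded. So $\Si$ is mean-convex for small $\varepsilon$. Yet it contains points with the same $r,z$ whose angles $\theta$ differ by $2\pi$, and these are timelike separated.
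\end{ex}

\section{The case of equality}

We shall use the equality statement in the theorem of Ros \cite[Theorem~1]{Ros}. It asserts that a compact Riemannian $p$-manifold with $\Ric\ge0$, whose boundary has positive mean curvature $\mu$ and whose volume equals $\frac{p-1}p\int\mu^{-1}$, is isometric to a Euclidean ball.

\begin{thm}\label{thm2}
Equality holds in Theorem~\ref{thm1} if and only if $X$ maps $\Xi$ diffeomorphically onto a round ball in a translate of a positive plane.
\end{thm}

\begin{proof}
A round ball gives equality. Conversely, suppose that equality holds throughout (\ref{chain}), and let $W=\{(y,t):0<t<R(y)\}$. Then $K\cap W$ has full measure in $W$, and
\begin{equation}\label{eq}
\dot w=0,\qquad A_v=(t/R)\,I,\qquad T_{\Phi(y,t)}\Xi=P_y
\end{equation}
almost everywhere on it. By continuity, (\ref{eq}) holds on all of $U\cap W$. Since $w\to0$ as $t\to0$, we get $v=th$ there, and $A_h=I/R$.

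For $e\in T_y\Si$, the vector $d(X\Phi)(e)=e-t\,\pd_eh$ lies in $P_y$. Thus $\pd_eh$ lies in $P_y$, and being orthogonal to $h$ it is tangent to $\Si$. We have shown that
\begin{equation}\label{dh}
dh=R^{-1}dX\quad\text{on }\Si.
\end{equation}

We claim that $P_y$ is locally constant. If $n=1$, then $P_y$ is spanned by $h$ and the unit tangent $e$, whose derivatives $e/R$ and $-H$ both lie in $P_y$. If $n\ge2$, differentiating (\ref{dh}) gives $d(R^{-1})\wedge dX=0$, so $R$ is locally constant, and hence so is $c=X-Rh$. For almost every $y$ we have $(y,t)\in U$ for all $t\in(0,R)$. Letting $t\to R$ in (\ref{eq}) along a subsequence, we find that $P_y$ is the tangent plane of $\Xi$ at a point of $X^{-1}(c)$. The fibres of $X$ are finite, so the continuous map $y\mapsto P_y$ takes finitely many values on a dense set. This proves the claim.

By Lemma~\ref{onto}, $\Phi(K\cap W)$ has full measure in $\Xi$. So the Gauss map of $\Xi$ takes finitely many values on a dense set, and is constant. Thus $X$ is a local isometry into a translate of a positive plane, and $|H|$ is the mean curvature of the boundary of the flat manifold $\Xi$. By Ros's theorem $\Xi$ is a Euclidean ball, and a local isometry of a ball into Euclidean space of the same dimension is a rigid motion.
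\end{proof}

We now return to $G_2$ structures. Let $\T^4$ have a constant volume form $\mathrm{vol}_4$ of total mass 1, and identify $\R^{3,3}$ with its constant 2-forms by setting $\omega\wedge\omega=2\ip\omega\omega\,\mathrm{vol}_4$. A spacelike immersion $X$ of a 3-manifold $\Xi$ is then a 2-form on $\Xi\times\T^4$. With the appropriate orientation of $\Xi$, any volume form $\lambda=k\,\mathrm{vol}_\Xi$ with $k>0$ gives a closed $G_2$ structure
\[\varphi=\lambda-dX.\]
The case $k=1$ is that of \cite{Bar} and \cite[\S2.3]{DonR}. At each point, the general case is obtained from it by scaling a coframe of $\Xi$ by $k^{1/3}$ and one of $\T^4$ by $k^{-1/6}$. The volume form of $\varphi$ is thus $k^{1/3}\mathrm{vol}_\Xi\wedge\mathrm{vol}_4$, and H\"older's inequality yields the following.

\begin{cor}
If $\Si$ is mean-convex, then
\[\Vol(\Xi\times\T^4,\varphi)\le\Bigl(\int_\Xi\lambda\Bigr)^{1/3}\Bigl(\frac23\int_\Si\frac1{|H|}\Bigr)^{2/3},\]
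with equality if and only if $\Xi$ is a round ball and $k$ is constant.
\end{cor}

The right-hand side depends only on the boundary value of $\varphi$ and on its relative period $\int_\Xi\lambda$.

\section{Pseudo-hyperbolic space}

Let $\Hy^{p,q}$ be the quadric $\ip xx=-1$ in $\R^{p,q+1}$. It is anti-de Sitter space when $q=1$. A spacelike immersion $X\colon\Xi\to\Hy^{p,q}$ is also one into $\R^{p,q+1}$, and the equation of the quadric allows us to improve (\ref{speed}). Let $H_0$ denote the mean curvature vector of $\Si$ in $\Hy^{p,q}$.

\begin{thm}\label{thm3}
Let $\Xi$ be a compact connected $p$-manifold with a spacelike immersion in $\Hy^{p,q}$. Suppose that $\ip{H_0}\nu>0$ and $\ip{H_0}{H_0}>(p-1)^2$ on $\Si$, and define $r\colon\Si\to(0,\infty)$ by $|H_0|=(p-1)\coth r$. Then
\[\Vol(\Xi)\le\int_\Si\int_0^r\Bigl(\frac{\sinh s}{\sinh r}\Bigr)^{p-1}ds.\]
Equality holds for geodesic balls in a totally geodesic hyperbolic $p$-space.
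\end{thm}

\begin{proof}
The position vector $X$ is normal to $\Xi$ and satisfies $A_X=I$. Hence the mean curvature vector of $\Si$ in $\R^{p,q+1}$ is $H=H_0-nX$. It follows that $\Si$ is mean-convex there, with
\[|H|^2=|H_0|^2-n^2,\qquad R=\sinh r,\qquad\ip Xh=R.\]
By (\ref{v}) we may write $X\Phi=(R-t)h+b$ with $b\in P_y^\perp$. The equation of the quadric becomes $\|b\|^2=1+(R-t)^2$. Since $\|\dot b\|$ is at least the absolute value of the derivative of $\|b\|$,
\[|\dot v|^2=1-\|\dot b\|^2\le\frac1{1+(R-t)^2}.\]
Insert this in the third term of (\ref{chain}), and substitute $R-t=\sinh s$ to obtain the inequality. For a geodesic ball, $r$ is its radius, and the right-hand side is its volume in polar coordinates.
\end{proof}

\section{Parallel mean curvature}

In Euclidean space, Alexandrov's theorem follows from the case of equality in (\ref{main}), because the enclosed volume is determined by the boundary. For $q>0$ this is no longer so, and we use spinors instead. We return to the setting of \S2.

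Fix a positive plane $P_0$, and orient every positive plane by projection to $P_0$. Choose a non-zero finite-dimensional Hermitian vector space $S$ on which $V$ acts with $uv+vu=2\ip uv$, in such a way that $P_0$ acts by Hermitian and $P_0^\perp$ by skew-Hermitian operators. For a positive plane $P$ with oriented orthonormal basis $e_1,\ldots,e_p$, put $e_P=e_1\cdots e_p$ and
\[(\phi,\psi)_P=(\phi,\,e_{P_0}^{-1}e_P\,\psi).\]

This is a Hermitian inner product for which $P$ acts by Hermitian operators. Indeed, $P$ is obtained from $P_0$ by commuting hyperbolic rotations, so $P=\exp(\xi)P_0\exp(-\xi)$, where $\xi$ is a sum of products $ab$ with $a\in P_0$ and $b\in P_0^\perp$. Such a $\xi$ is Hermitian and anticommutes with $e_{P_0}$, whence $(\phi,\psi)_P=(\exp(-\xi)\phi,\exp(-\xi)\psi)$.

For maps $\psi\colon\Xi\to S$ we use the inner product $(\cdot,\cdot)_T$ of the tangent plane $T$. For maps $\Si\to S$ we use that of $P_y$, abbreviated to $(\cdot,\cdot)_y$. Define
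\[\mathcal D\psi=\sum_{i=1}^pe_i\,\pd_{e_i}\psi,\qquad
\mathcal D_\Si\psi=\sum_{a=1}^ne_a\,\pd_{e_a}\psi,\]
using orthonormal frames of $\Xi$ and $\Si$ respectively. The second formula below is a version of Witten's identity \cite{Wit}. What matters is that its boundary term does not involve $\nu$.

\begin{lemma}
For smooth maps $\phi,\psi\colon\Xi\to S$,
\begin{align}
\int_\Xi\bigl[(\mathcal D\phi,\psi)_T+(\phi,\mathcal D\psi)_T\bigr]&=\int_\Si(\phi,h\psi)_y,\label{green}\\
\int_\Xi\bigl[(d\phi,d\psi)_T-(\mathcal D\phi,\mathcal D\psi)_T\bigr]&=-\int_\Si(\phi,h\,\mathcal D_\Si\psi)_y.\label{reilly}
\end{align}
\end{lemma}

\begin{proof}
Regard $dX$ as a 1-form with values in $\mathrm{End}\,S$. Its powers $(dX)^{p-1}$ and $(dX)^{p-2}$ are closed. Up to constant factors, they are the Hodge duals of
\[\sum_ie_Te_i\otimes e^i\qquad\text{and}\qquad\sum_{i<j}e_Te_ie_j\otimes e^i\wedge e^j,\]
so these two forms are coclosed. Consequently the vector fields with components
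\[(\phi,e_i\psi)_T\qquad\text{and}\qquad-\sum_{j\ne i}(\phi,e_ie_j\,\pd_{e_j}\psi)_T\]
have as their divergences the integrands on the left of (\ref{green}) and (\ref{reilly}). Their normal components along $\Si$ are $(\phi,\nu\psi)_T$ and $-(\phi,\nu\,\mathcal D_\Si\psi)_T$.

Now $\nu$ and $h$ lie in the same convex cone $C_y$. So if $e_1,\ldots,e_n,\nu$ is an oriented basis of $T$, then $e_1,\ldots,e_n,h$ is one of $P_y$, and $e_T\nu=e_1\cdots e_n=e_{P_y}h$. Thus $(\phi,\nu\,\cdot)_T=(\phi,h\,\cdot)_y$.
\end{proof}

Let $E_\pm\to\Si$ be the bundles on which $h$ acts as $\pm1$. They are orthogonal, and are interchanged by any unit tangent vector of $\Si$, so they have equal rank.

\begin{lemma}\label{bvp}
Given a smooth map $\psi_0\colon\Si\to S$, there is a smooth solution of $\mathcal D\psi=0$ on $\Xi$ such that $\psi|_\Si-\psi_0$ is a section of $E_-$.
\end{lemma}

\begin{proof}
Consider the operator $\psi\mapsto(\mathcal D\psi,\psi_+)$, where $\psi_+$ is the $E_+$ component of $\psi|_\Si$. We first check the Lopatinski--Shapiro condition. For $0\ne\xi\in T_y\Si$, the model equation on the inward half-line is $u'=i\nu\xi u$. The operator $i\nu\xi$ is traceless with square $|\xi|^2$, so the decaying solutions form a space of dimension $\frac12\dim S$. Along such a solution $(u,\nu u)_T=(u,hu)_y$ is constant, and hence zero. So $u(0)\in E_-$ only if $u=0$, as required.

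The boundary problem is therefore elliptic. On smooth sections, its range is the orthogonal complement of a finite-dimensional space of smooth pairs $(\eta,\zeta)$, with $\zeta$ a section of $E_+$ \cite[\S20.1]{Hor}. For such a pair, (\ref{green}) gives $\mathcal D\eta=0$ and $h\eta=-\zeta$ on $\Si$. Thus $\eta|_\Si$ lies in $E_+$, and (\ref{green}) with $\phi=\psi=\eta$ shows that $\eta|_\Si=0$. Then $d\eta=0$ by (\ref{reilly}). So $\eta$ and $\zeta$ vanish, and the operator is onto.
\end{proof}

\begin{prop}\label{const}
If $h$ is parallel in the normal bundle of $\Si$, then every smooth solution of $\mathcal D_\Si\psi_0=0$ is constant on $\Si$.
\end{prop}

\begin{proof}
Let $B(\phi,\psi)$ denote the right-hand side of (\ref{reilly}). The left-hand side shows that $B$ is a Hermitian form on maps $\Si\to S$, and $\psi_0$ lies in its null space.

Since $\pd_eh=A_he$, with $A_h$ symmetric of trace $|H|$, we have
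\begin{equation}\label{anti}
\mathcal D_\Si(h\chi)=|H|\chi-h\,\mathcal D_\Si\chi.
\end{equation}
If $h\chi=-\chi$, pairing (\ref{anti}) with $\chi$ gives $2(\chi,h\,\mathcal D_\Si\chi)_y=|H|(\chi,\chi)_y$. Now take $\psi$ from Lemma~\ref{bvp}, and put $\chi=\psi|_\Si-\psi_0$. Then
\[0\le\int_\Xi(d\psi,d\psi)_T=B(\chi,\chi)=-\frac12\int_\Si|H|\,(\chi,\chi)_y.\]
Hence $\chi=0$ and $\psi$ is constant.
\end{proof}

\begin{thm}\label{thm4}
Let $\Xi$ be a compact connected $p$-manifold with a spacelike immersion $X$ in $\R^{p,q}$. Suppose that its boundary $\Si$ is mean-convex, and that $H$ is parallel in the normal bundle. Then $X$ maps $\Si$ diffeomorphically onto a round sphere in a translate of a positive plane.
\end{thm}

\begin{proof}
Here $h$ is parallel and $R$ is locally constant. Locally constant maps are annihilated by $\mathcal D_\Si$, so Proposition~\ref{const} shows that $\Si$ is connected. For fixed $\phi\in S$, we have $\mathcal D_\Si(X\phi)=n\phi$, and $\mathcal D_\Si(h\phi)=|H|\phi$ by (\ref{anti}). Applying the proposition to $(X-Rh)\phi$, we find that $c=X-Rh$ is constant.

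It follows that $A_h=I/R$, and that $\Delta X=-H=-nR^{-2}(X-c)$ on $\Si$. Let $A_1,\ldots,A_q$ be the shape operators of an orthonormal basis of $P_y^\perp$. They are traceless, and the Gauss equation reads
\[\Ric=(n-1)R^{-2}I+\sum_\alpha A_\alpha^2.\]
For $a\in V$, the function $u=\ip{X-c}a$ satisfies $\Delta u=-nR^{-2}u$. Bochner's formula gives
\[\int_\Si\Ric(\nabla u,\nabla u)\le\frac{n-1}n\int_\Si(\Delta u)^2=\frac{n-1}{R^2}\int_\Si|\nabla u|^2,\]
so $A_\alpha\nabla u=0$. These gradients span every tangent space, and therefore $A_\alpha=0$.

The derivatives of $h$ and of the tangent fields of $\Si$ now all lie in $P_y$, so $P_y$ is a fixed plane $P$. Thus $X|_\Si$ is a covering of the sphere of radius $R$ about $c$ in $c+P$. If $n\ge2$ it is a diffeomorphism. If $n=1$, apply the Gauss--Bonnet formula to the flat metric induced on $\Xi$ by $\pi_PX$. The degree of the covering equals the Euler characteristic of $\Xi$, and so must be 1.
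\end{proof}

\begin{rem}
The existence of a spacelike filling cannot be omitted from Theorem~\ref{thm4}. Wente's immersed torus of constant mean curvature in $\R^3\subset\R^{3,q}$ has a parallel spacelike mean curvature vector \cite{Wen}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bar} D.~Baraglia, \emph{Moduli of coassociative submanifolds and semi-flat $G_2$-manifolds}, J. Geom. Phys. \textbf{60} (2010).

\bibitem{BS} R.~Bartnik and L.~Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982).

\bibitem{DonA} S.~Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations}, in: Algebra, Geometry, and Physics in the 21st Century, Birkh\"auser, 2017.

\bibitem{DonR} S.~Donaldson, \emph{Remarks on $G_2$-manifolds with boundary}, arXiv:1802.09694.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).

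\bibitem{HMR} O.~Hijazi, S.~Montiel and S.~Raulot, \emph{An Alexandrov theorem in Minkowski spacetime}, Asian J. Math. \textbf{23} (2019).

\bibitem{HMZ} O.~Hijazi, S.~Montiel and X.~Zhang, \emph{Dirac operator on embedded hypersurfaces}, Math. Res. Lett. \textbf{8} (2001).

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Li} Y.~Li, \emph{Dirichlet problem for maximal graphs of higher codimension}, Int. Math. Res. Not. (2022).

\bibitem{MR} S.~Montiel and A.~Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential Geometry, Pitman Monographs 52, Longman, 1991.

\bibitem{Ros} A.~Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987).

\bibitem{TW} C.-J.~Tsai and K.-H.~Wang, \emph{An isoperimetric-type inequality for spacelike submanifold in the Minkowski space}, Int. Math. Res. Not. (2022).

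\bibitem{WWZ} M.-T.~Wang, Y.-K.~Wang and X.~Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. \textbf{105} (2017).

\bibitem{Wen} H.~Wente, \emph{Counterexample to a conjecture of H.~Hopf}, Pacific J. Math. \textbf{121} (1986).

\bibitem{Wit} E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981).

\end{thebibliography}

\end{document}
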